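\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[$C_5$-free tournaments: a short proof]{A Short Proof of the Strong Erd\H{o}s-Hajnal Property for $C_5$-free Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In its tournament form, the Erd\H{o}s-Hajnal Conjecture predicts that excluding a fixed subtournament forces a transitive subtournament of polynomial size. When the excluded tournament is $C_5$, the regular tournament on five vertices, Berger, Choromanski, Chudnovsky and Zerbib proved more: there are two disjoint vertex sets of linear size such that all edges between them have the same direction. We give a short elementary proof of their theorem, with sets of size at least $n/400$ in a tournament on $n\ge 2$ vertices. The proof looks only at the copies of $C_5$ through one vertex, and needs neither regularity methods nor tree decompositions.
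\end{abstract}

\maketitle

\section{Introduction}

A \emph{tournament} is an orientation of a complete graph. It is \emph{transitive} if it is acyclic, and \emph{$S$-free} if it contains no copy of the tournament $S$. Alon, Pach and Solymosi \cite{APS} showed that the Erd\H{o}s-Hajnal Conjecture \cite{EH} can be restated as follows.

\begin{conjecture}\label{EHconj}
To each tournament $S$ there corresponds an $\varepsilon>0$ such that all $S$-free tournaments on $n$ vertices have transitive subtournaments of order at least $n^{\varepsilon}$.
\end{conjecture}

We write $u\to w$ when there is an edge from $u$ to $w$. For disjoint vertex sets $A$ and $B$, we call $A$ \emph{complete to} $B$ if $a\to b$ for all $a\in A$ and $b\in B$. A class of tournaments has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $\varepsilon>0$, every member with $n\ge 2$ vertices contains such a pair with $|A|,|B|\ge\varepsilon n$.

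Let $C_5$ be the tournament on $\mathbb{Z}_5$ with edges $i\to i+1$ and $i\to i+2$ (Figure~\ref{figC5}). Conjecture~\ref{EHconj} was verified for $S=C_5$ in \cite{BCC}, and Berger, Choromanski, Chudnovsky and Zerbib \cite{BCCZ} later established the strong Erd\H{o}s-Hajnal property for $C_5$-free tournaments. We give a new proof of the latter result, in the following explicit form.

\begin{theorem}\label{main}
Every $C_5$-free tournament on $n\ge 2$ vertices has disjoint vertex sets $A$ and $B$, each of size at least $n/400$, with $A$ complete to $B$.
\end{theorem}

Since $2^9\ge 400$, applying induction to $A$ and $B$ gives Conjecture~\ref{EHconj} for $C_5$ with $\varepsilon=1/9$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={circle,draw,minimum size=7.5mm,inner sep=0pt}]
\node (a) at (90:1.7) {$v$};
\node (b) at (18:1.7) {$x'$};
\node (c) at (-54:1.7) {$x$};
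\node (d) at (-126:1.7) {$y$};
\node (e) at (162:1.7) {$y'$};
\foreach \s/\t in {a/b,b/c,c/d,d/e,e/a,a/c,b/d,c/e,d/a,e/b}
  \draw[->,thick] (\s) -- (\t);
\end{tikzpicture}
\caption{$C_5$, labeled as in the proof of Claim~\ref{rule}.}
\label{figC5}
\end{figure}

The proof in \cite{BCCZ} uses the regularity lemma to find five linear sets with almost all edges between them directed forward. It defines an auxiliary directed graph on one of the sets, and analyzes it through its strong components and a tree decomposition of a chordal graph. That analysis has two outcomes, and three separate constructions of $C_5$ are needed in all. Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} modified this proof and extended it to some six-vertex tournaments containing $C_5$.

From \cite{BCCZ} we keep the auxiliary directed graph, the idea of showing that it is outsimplicial, and the way two sets with no edges between them finish the proof. The main change is that we fix one vertex $v$ at the outset and work between its outneighbors and its inneighbors. A single configuration of $C_5$ through $v$ then does all the work. It shows that the edges from outneighbors to inneighbors are sparse, which replaces the regularity lemma. It also shows that the auxiliary directed graph has small outdegrees. For such directed graphs a short connectivity argument suffices, and it has only one outcome.

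Some ingredients have precedents elsewhere. Claim~\ref{rule} is a tournament analogue of excluding a $2\times2$ submatrix with exactly one zero. Kor\'andi, Pach and Tomon \cite{KPT} found linear homogeneous submatrices under this condition when the rows and columns are linearly ordered, and the count in Claim~\ref{sparse} is the one in \cite[Section~5]{KPT}, adapted to tournaments. The last paragraph of the proof of Lemma~\ref{outsimp} is a direct proof of a form of the known fact that minimal separators in the underlying graph of an outsimplicial directed graph are unions of two cliques \cite{HM,MPPV}; see \cite{DMS} for the related bound on treewidth. Grouping components, growing a connected set and discarding vertices of large degree are standard devices in this area (compare \cite{BBT}). No result from these papers is assumed below.

\section{Elementary Tools}

We need two classical facts, the second due to R\'edei \cite{Redei}.

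\begin{lemma}\label{degrees}
For every integer $m\ge1$, a tournament has at most $2m-1$ vertices of outdegree less than $m$, and at most $2m-1$ vertices of indegree less than $m$.
\end{lemma}

\begin{proof}
If there are $s$ vertices of one of these kinds, then counting the edges among them gives $\binom{s}{2}\le s(m-1)$, and so $s\le 2m-1$.
\end{proof}

\begin{lemma}\label{path}
Every nonempty tournament has a directed path through all its vertices.
\end{lemma}

\begin{proof}
Add the vertices one at a time, placing each just before its first outneighbor on the current path, or at the end if it has none.
\end{proof}

\section{A lemma on sparse outsimplicial directed graphs}

Let $D$ be an orientation of a simple graph. Two vertices are \emph{joined} if there is an edge between them in either direction. Following \cite{BCCZ}, we call $D$ \emph{outsimplicial} if any two distinct outneighbors of a vertex are joined. A vertex set is \emph{connected} if it induces a connected subgraph of the underlying graph. We write $N[A]$ for the set of vertices that belong to $A$ or are joined to a vertex of $A$, and $N[u]$ for $N[\{u\}]$. Sets $A$ and $B$ are \emph{anticomplete} if $B\cap N[A]=\emptyset$.

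\begin{lemma}\label{outsimp}
Let $k,d\ge1$, and let $D$ be an outsimplicial directed graph with more than $4k+3d$ vertices, such that $|N[u]|\le d$ for every vertex $u$. Then $D$ has two anticomplete sets, each of size greater than $k$.
\end{lemma}

\begin{proof}
Suppose not. Then the following is immediate.

\medskip
\noindent\emph{(1) If $|B|>k$, then at most $k$ vertices lie outside $N[B]$.}

\medskip
\noindent\emph{(2) Every set $W$ of more than $3k$ vertices has a connected subset of size greater than $k$.}

\medskip
Otherwise all components of $W$ have size at most $k$, so some union $U$ of them satisfies $k<|U|\le 2k$. But then $U$ and $W\setminus U$ are anticomplete and both have size greater than $k$. This proves (2).

\medskip
\noindent\emph{(3) There are anticomplete connected sets $A,B$ with $|N[A]\cap N[B]|>2d$.}

\medskip
By (2) and (1), some connected set $C$ has $|N[C]|\ge |V(D)|-k>k+2d$. Build a set $A\subseteq C$ one vertex at a time, keeping it connected, and stop as soon as $|N[A]|>k+2d$. Each step adds at most $d$ vertices to $N[A]$, so $|N[A]|\le k+3d$. Hence more than $3k$ vertices lie outside $N[A]$, and by (2) they include a connected set $B$ with $|B|>k$. By (1), all but at most $k$ vertices of $N[A]$ belong to $N[B]$. This proves (3).

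\medskip
Take $A,B$ as in (3) and put $S=N[A]\cap N[B]$. As $A$ and $B$ are anticomplete, $S$ is disjoint from $A\cup B$, and no vertex has outneighbors in both $A$ and $B$. Statement (3) is symmetric in $A$ and $B$, so we may assume that more than $d$ vertices of $S$ have no outneighbor in $A$. Let $u$ be one of them, and let $w$ be another, chosen outside $N[u]$. In the underlying graph, take a shortest path from $u$ to $w$ with interior in $A$; this path is induced. Its first edge points towards $u$ and its last edge points towards $w$, so at some interior vertex both edges of the path point away from that vertex. This vertex has two outneighbors that are not joined, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T$ be a $C_5$-free tournament on $n\ge2$ vertices. Let $k\ge 1$ be the largest integer such that some set of $k$ vertices is complete to another set of $k$ vertices, and suppose for a contradiction that $n>400k$. By Lemma~\ref{degrees}, some vertex $v$ has both outdegree and indegree at least $100k$. Fix a set $X$ of $100k$ outneighbors of $v$ and a set $Y$ of $100k$ inneighbors of $v$. Throughout this section, arrows denote edges of $T$.

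\begin{claim}\label{rule}
Let $x,x'\in X$ and $y,y'\in Y$, with $x'\to x\to y\to y'$. If $x'\to y$ and $x\to y'$, then $x'\to y'$.
\end{claim}

\begin{proof}
If $y'\to x'$, then each vertex in the cyclic sequence $(v,x',x,y,y')$ has an edge to the next two, and these vertices form a copy of $C_5$.
\end{proof}

\begin{claim}\label{sparse}
Fewer than $400k^2$ edges of $T$ go from $X$ to $Y$.
\end{claim}

\begin{proof}
For an edge $x\to y$ from $X$ to $Y$, put
\begin{align*}
P&=\{x\}\cup\{x'\in X : x'\to x \text{ and } x'\to y\},\\
Q&=\{y\}\cup\{y'\in Y : x\to y' \text{ and } y\to y'\}.
\end{align*}
By Claim~\ref{rule}, $P$ is complete to $Q$, so $|P|\le k$ or $|Q|\le k$. In the first case, $x$ has indegree less than $k$ in the tournament formed by the inneighbors of $y$ in $X$. In the second, $y$ has outdegree less than $k$ in the tournament formed by the outneighbors of $x$ in $Y$. By Lemma~\ref{degrees}, the first case occurs at most $2k-1$ times for each $y$, and the second at most $2k-1$ times for each $x$. The number of edges is therefore at most $(2k-1)\cdot 200k$.
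\end{proof}

Let $X'$ consist of the vertices of $X$ with at most $5k$ outneighbors in $Y$. By Claim~\ref{sparse}, $|X\setminus X'|<80k$, so $|X'|>20k$. Let $D$ be the directed graph on $Y$ formed by those edges of $T$ whose ends have a common inneighbor in $X'$.

\begin{claim}\label{aux}
$D$ is outsimplicial, and all its outdegrees are less than $5k$.
\end{claim}

\begin{proof}
Let $y\in Y$ have an outneighbor in $D$. By Lemma~\ref{path}, the inneighbors of $y$ in $X'$ can be arranged as $x_1\to x_2\to\dots\to x_t$. If $y'$ is an outneighbor of $y$ in $D$, then $x_i\to y'$ for some $i$. If $i>1$, Claim~\ref{rule} applied to $x_{i-1}\to x_i\to y\to y'$ gives $x_{i-1}\to y'$. Repeating this, we get $x_1\to y'$. Thus $x_1$ is a common inneighbor of $y$ and all its outneighbors in $D$. Since $x_1\in X'$, these vertices are pairwise joined in $D$, and there are at most $5k$ of them, counting $y$.
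\end{proof}

By Claim~\ref{aux}, $D$ has fewer than $500k^2$ edges, so fewer than $50k$ of its vertices have indegree greater than $10k$. Delete these vertices. What remains is an outsimplicial directed graph with more than $50k$ vertices, in which $|N[y]|\le 15k$ for every $y$. Lemma~\ref{outsimp} with $d=15k$ now gives sets $A,B\subseteq Y$, each of size greater than $k$, that are anticomplete in $D$.

By the definition of $D$, no vertex of $X'$ has outneighbors in both $A$ and $B$. So one of the two sets, say $A$, receives no edge from at least half of the vertices of $X'$. Then $A$ is complete to a set of more than $10k$ vertices, contrary to the maximality of $k$. Hence $k\ge n/400$, and Theorem~\ref{main} follows. \qed

\end{document}
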